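\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\newcommand{\Ci}{\mathscr{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Torus}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ncal}{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Genericity of partial captivity]{A short proof that partial captivity is generic for U(1) extensions of expanding circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E$ be a $\Ci^r$ expanding circle map, $r\ge2$. Nakano, Tsujii and Wittsten proved that the skew product
\[
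f(x,s)=(E(x),\,s+\tau(x)\ \text{mod }1)
\]
is partially captive for $\Ci^r$ generic $\tau$. We give a short, self-contained proof. It shows that adding one explicit random Fourier series to an arbitrary $\tau$ makes $f$ partially captive almost surely.
\end{abstract}

\maketitle

\section{Introduction}

Fix $r\ge 2$ and a $\Ci^r$ map $E$ of $\Sone=\R/\Z$ of degree $\ell\ge2$, with $1<\lambda\le E'\le\Lambda$. A real function $\tau\in\Ci^r(\Sone)$ determines the extension
\[
f:\Torus\to\Torus,\qquad f(x,s)=(E(x),\,s+\tau(x)\ \text{mod }1).
\]
Unless $\tau$ is cohomologous to a constant, $f$ mixes exponentially fast \cite{Dolgopyat}. For more precise information on the spectrum of its transfer operator, Faure \cite{Faure} imposed a stronger hypothesis called partial captivity, which was later applied to random perturbations of $f$ in \cite{NW}. We use the formulation of \cite{NTW}.

For $R>\|\tau'\|_\infty$, put $\vartheta=R/(\lambda-1)$ and $\mathscr K_R=\{(\xi,\eta)\in\R^2: |\eta|\le\vartheta|\xi|\}$. Since $(\vartheta+R)/\lambda=\vartheta$, the differential $Df$ maps this cone into itself. The overlap of its images is measured by
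\[
\ncal(\tau,R;n)=\max_{z\in\Torus}\ \max_{|v|=1}\ \#\{\zeta\in f^{-n}(z)\mid v\in Df^n(\zeta)\mathscr K_R\}
\]
and by the growth rate
\begin{equation}\label{eq:rate}
\ncal(\tau)=\lim_{n\to\infty}\ncal(\tau,R;n)^{1/n}=\inf_{n\ge1}\ncal(\tau,R;n)^{1/n}\ge 1 .
\end{equation}
The rate is independent of $R$, and both quantities are upper semicontinuous in $\tau$ for the $\Ci^1$ topology. These elementary facts are checked in Appendix \ref{app}.

\begin{dfn}
The map $f$ is called \emph{partially captive} when $\ncal(\tau)=1$.
\end{dfn}

Our purpose is to simplify the proof of the main result of \cite{NTW}.

\begin{thm}[Nakano--Tsujii--Wittsten]\label{thm:main}
For every $\varrho>1$, the set of $\tau$ with $\ncal(\tau)<\varrho$ is open and dense in $\Ci^r(\Sone)$. In particular, $f$ is partially captive for a residual set of $\tau\in\Ci^r(\Sone)$.
\end{thm}

The proof in \cite{NTW}, which is the only earlier one we know of, adapts Tsujii's argument for linear maps \cite{Tsujii08}. It sorts the inverse branches by their expansion rates, discretizes points and directions, and applies the Borel--Cantelli lemma in a family of perturbations built for the given $E$ and $\varrho$. This family has to satisfy a quantitative Jacobian bound, whose proof is omitted in \cite{NTW} and must be adapted from \cite[Proposition 3.4]{Tsujii08}.

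Two observations let us dispense with these steps. First, the slope of an image cone is the integral of $\tau'$ against an \emph{atomic measure} on a backward orbit. One finds linearly independent measures of this kind by counting atoms, and compactness makes the independence uniform. Thus no perturbations need to be constructed and no Jacobian needs to be estimated: the trigonometric system works for every $E$ and $\varrho$. Second, for independent branches, the probability that their cones contain a given direction is bounded by a constant times the \emph{product of their angles}, and the angles have bounded sum. Hence the branches need not be sorted. The outcome is a bound $C_p\Lambda^{2n}$ for the $p$-th moment of $\ncal(\,\cdot\,,R;n)$, and the theorem follows because $\Lambda^2$ does not depend on $p$.

We keep from Tsujii \cite{Tsujii01,Tsujii08} and from \cite{NTW} the basic idea of perturbing many branches with distinct initial segments at once, and the pigeonhole argument that finds such branches. The threshold $p(q+1)$ in Lemma \ref{lem:independence} and the count of preimages behind it also go back to Tsujii; that lemma is a soft substitute for his Jacobian bound. Random perturbations of $\tau$ were used by Gossart \cite{Gossart} for another purpose, the study of flat traces.

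\section{Proof of Theorem \ref{thm:main}}

We take $R$ so large that $\vartheta\ge1$, and write $N(n)=\ncal(\tau,R;n)$ and $Q=[0,1]\times[-\vartheta,\vartheta]$.

\subsection{Notation}

Let $\A=\{0,\dots,\ell-1\}$ and let $\tilde E:\R\to\R$ be a lift of $E$. For a word $\alpha=(\alpha_1,\dots,\alpha_n)\in\A^n$, set
\[
h_\alpha(x)=\tilde E^{-n}(x+\alpha_1+\alpha_2\ell+\dots+\alpha_n\ell^{n-1}).
\]
Modulo $1$, the points $h_\alpha(x)$, $\alpha\in\A^n$, list $E^{-n}(x)$ without repetition. We have $\Lambda^{-n}\le h_\alpha'\le\lambda^{-n}$, and $h_{\beta\gamma}=h_\gamma\circ h_\beta$ for a concatenation $\beta\gamma$. For a finite or infinite word $\alpha$, let $[\alpha]_k$ be its prefix of length $k$, and put
\begin{equation}\label{eq:S}
S_\alpha\tau(x)=\sum_{k=1}^{|\alpha|}h'_{[\alpha]_k}(x)\,\tau'\bigl(h_{[\alpha]_k}(x)\bigr).
\end{equation}
If $\alpha\in\A^n$ and $\zeta$ lies over $h_\alpha(x)$, then by the chain rule $Df^n(\zeta)$ sends the line of slope $u$ to the line of slope $S_\alpha\tau(x)+h'_\alpha(x)u$. So $N(n)$ is the largest cardinality of the sets
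\[
W_n(x,\eta)=\{\alpha\in\A^n : |\eta-S_\alpha\tau(x)|\le\vartheta h_\alpha'(x)\},\qquad (x,\eta)\in\R^2.
\]
These sets are empty for $|\eta|>\vartheta$ by invariance of the cone, so the maximum is attained in $Q$. From $S_{\beta\gamma}\tau=S_\beta\tau+h_\beta'\cdot(S_\gamma\tau)\circ h_\beta$ we get, for $\beta\in\A^q$ and $n>q$,
\begin{equation}\label{eq:prefix}
\beta\gamma\in W_n(x,\eta)\iff
\gamma\in W_{n-q}\Bigl(h_\beta(x),\frac{\eta-S_\beta\tau(x)}{h_\beta'(x)}\Bigr).
\end{equation}
In particular, at most $N(n-q)$ words of $W_n(x,\eta)$ begin with $\beta$.

\subsection{The nonlinearity of $E$}

For $\alpha\in\A^n$, let $w_\alpha$ be the length of $h_\alpha([0,1])$. These intervals tile $\tilde E^{-n}([0,\ell^n])$, which has length one. Hence
\[
\sum_{\alpha\in\A^n}w_\alpha=1,\qquad w_\alpha\ge\Lambda^{-n}.
\]
The nonlinearity enters only through the usual distortion estimate, in the following form.

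\begin{lem}\label{lem:distortion}
There is a constant $L$, depending only on $E$, $R$ and an upper bound for $\|\tau''\|_\infty$, such that
\[
W_n(x_0,\eta_0)\subset W_n^*(x,\eta):=\{\alpha\in\A^n: |\eta-S_\alpha\tau(x)|\le Lw_\alpha\}
\]
whenever $(x_0,\eta_0),(x,\eta)\in Q$ differ by at most $\Lambda^{-n}$ in each coordinate.
\end{lem}

\begin{proof}
Differentiating $\log h_\alpha'=-\sum_k\log E'\circ h_{[\alpha]_k}$ gives $|h_\alpha''/h_\alpha'|\le\kappa$ for all finite words, where $\kappa=\|E''/E'\|_\infty/(\lambda-1)$. Therefore $h_\alpha'\le e^\kappa w_\alpha$ on $[0,1]$, and \eqref{eq:S} gives $|(S_\alpha\tau)'|\le\kappa_1:=(\|\tau''\|_\infty+\kappa R)/(\lambda-1)$. As $\Lambda^{-n}\le w_\alpha$, any $L\ge\vartheta e^\kappa+\kappa_1+1$ will do.
\end{proof}

\subsection{Independence of backward orbits}

Fix $\ve>0$ and let
\[
\varphi_{2k-1}(x)=\ve e^{-k}\cos 2\pi kx,\qquad \varphi_{2k}(x)=\ve e^{-k}\sin 2\pi kx\qquad(k\ge1).
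\]
For a set $A$ of $p$ words, consider the bounded $p\times\infty$ matrix
\begin{equation}\label{eq:matrix}
\bigl(S_\alpha\varphi_j(x)\bigr)_{\alpha\in A,\ j\ge1},
\end{equation}
and let $D(x,A)$ be the supremum of the absolute values of its $p\times p$ minors. This number does not involve $\tau$.

\begin{lem}\label{lem:independence}
Let $p,q\ge1$ be integers and $K=p(q+1)$. There is $c>0$ such that, for every $x\in[0,1]$, any $K$ words of length at least $q$ with distinct prefixes of length $q$ include a set $A$ of $p$ words with $D(x,A)\ge c$.
\end{lem}

\begin{proof}
We allow infinite words. Let two distinct words be at distance $2^{-k}$ when their longest common prefix has length $k$. Then the tuples $(x,\alpha^1,\dots,\alpha^K)$ in the statement form a compact space. The series \eqref{eq:S} converges uniformly, so each minor is continuous on this space, and $\max_A D(x,A)$ is lower semicontinuous. It is therefore enough to show that this maximum is positive for each fixed tuple.

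By \eqref{eq:S}, $S_{\alpha^i}\varphi(x)=\int\varphi'\,d\mu_i$, where $\mu_i$ is the finite positive measure on $\Sone$ given by
\[
\mu_i=\sum_{k=1}^{|\alpha^i|}h'_{[\alpha^i]_k}(x)\,\delta_{h_{[\alpha^i]_k}(x)} .
\]
The $K$ points $y_i=h_{[\alpha^i]_q}(x)\in E^{-q}(x)$ are distinct in $\Sone$, and $y_i$ is an atom of $\mu_i$.

We claim that each $\mu_i$ has at most $q+1$ atoms in $E^{-q}(x)$. These finitely many atoms lie on one backward orbit, so they all lie on the forward orbit of one of them, say $y$. That orbit consists of $y,\dots,E^{q-1}y$ and the forward orbit of $x$. The latter meets $E^{-q}(x)$ in at most one point, because $E^{q+a}x=x=E^{q+b}x$ implies $E^ax=E^{q+a+b}x=E^bx$. This proves the claim.

Choose a basis of the span of $\mu_1,\dots,\mu_K$ among these measures. Each $y_i$ must be an atom of some member of the basis. By the claim, the basis has at least $K/(q+1)=p$ members. Let $A$ consist of the words corresponding to $p$ of them.

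A linear combination of these $p$ measures that annihilates every $\varphi_j'$ has no nonzero Fourier coefficient except possibly the constant one. It is thus a multiple of Lebesgue measure and, being carried by a countable set, it is zero. So the rows of \eqref{eq:matrix} are linearly independent, which means that $D(x,A)>0$.
\end{proof}

\subsection{Consequences of a large overlap}

With $p,q,K,c$ as in Lemma \ref{lem:independence}, define
\[
Z_n=\iint_Q\ \sum_{\substack{A\subset W_n^*(x,\eta)\\ \#A=p}}D(x,A)\;dx\,d\eta .
\]
The next lemma says that the overlap grows by little more than the factor $K$ in $q$ steps, unless $Z_n$ is large.

\begin{lem}\label{lem:recursion}
For $n>q$ we have $N(n)\le K\,N(n-q)+\ell^q\,(c^{-1}\Lambda^{2n}Z_n)^{1/p}$.
\end{lem}

\begin{proof}
Define $M$ by $N(n)=KN(n-q)+\ell^qM$. We may assume $M>0$. Take $(x_0,\eta_0)\in Q$ such that $W=W_n(x_0,\eta_0)$ has $N(n)$ elements, and split $W$ into $\ell^q$ classes according to the prefix of length $q$. By \eqref{eq:prefix}, no class has more than $N(n-q)$ elements. Hence there are $K$ classes with at least $M$ elements each, since otherwise $\#W\le(K-1)N(n-q)+\ell^qM<N(n)$.

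Draw one word from each of these $K$ classes, uniformly and independently. For any $x\in[0,1]$, the sum of $D(x,A)$ over the $p$-element subsets $A$ of the sample is at least $c$, by Lemma \ref{lem:independence}. A given $p$-element set lies in the sample with probability at most $M^{-p}$. Taking the mean over the sample, we find
\[
c\le M^{-p}\sum_{A\subset W,\ \#A=p}D(x,A)\qquad\text{for all }x\in[0,1].
\]
By Lemma \ref{lem:distortion}, $W\subset W_n^*(x,\eta)$ on a subset of $Q$ of area at least $\Lambda^{-2n}$. Thus $Z_n\ge c\,M^p\Lambda^{-2n}$, as required.
\end{proof}

\subsection{Random perturbations}

Given $\tau\in\Ci^r(\Sone)$, put
\[
\tau_\bt=\tau+\sum_{j\ge1}t_j\varphi_j,\qquad \bt=(t_j)\in[0,1]^{\mathbb N},
\]
and let $\Prob$ be the product of the Lebesgue measures on the factors $[0,1]$. The map $\bt\mapsto\tau_\bt$ is continuous and bounded in $\Ci^2(\Sone)$, so we can fix $R$ and $L$ that serve for all $\bt$. In this subsection $N(n)$, $W_n^*$ and $Z_n$ refer to $\tau_\bt$. By semicontinuity, all the integrands below are Borel functions.

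\begin{prop}\label{prop:moment}
For every integer $p\ge1$ there is a constant $C_p$ such that
\[
\int\ncal(\tau_\bt,R;n)^p\,d\Prob(\bt)\le C_p\,\Lambda^{2n}\qquad\text{for all }n\ge1.
\]
\end{prop}

\begin{proof}
Fix $(x,\eta)\in Q$, a set $A\subset\A^n$ of $p$ words, and a nonzero $p\times p$ minor $\Delta$ of \eqref{eq:matrix}, if there is one. Freeze all the $t_j$ except the $p$ that index the columns of this minor. Then $(S_\alpha\tau_\bt(x))_{\alpha\in A}$ is an affine function of the remaining variables, with determinant $\Delta$. The condition $A\subset W_n^*(x,\eta)$ says that its value lies in a box with sides $2Lw_\alpha$, $\alpha\in A$. By Fubini's theorem, this has probability at most $|\Delta|^{-1}\prod_{\alpha\in A}2Lw_\alpha$. Taking the supremum over the minors gives
\[
D(x,A)\cdot\Prob\{A\subset W_n^*(x,\eta)\}\le(2L)^p\prod_{\alpha\in A}w_\alpha,
\]
which also holds when $D(x,A)=0$. Summing over $A$ and integrating over $Q$, we obtain
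\begin{equation}\label{eq:mean}
\int Z_n\,d\Prob\le2\vartheta\,(2L)^p\Bigl(\sum_{\alpha\in\A^n}w_\alpha\Bigr)^p=2\vartheta\,(2L)^p .
\end{equation}

Now choose $q$ so large that $K=p(q+1)\le\frac12\Lambda^{2q/p}$, and put $a_n=\Lambda^{-2n/p}\|N(n)\|_{L^p(\Prob)}$. Lemma \ref{lem:recursion}, the triangle inequality in $L^p(\Prob)$ and \eqref{eq:mean} yield
\[
a_n\le\tfrac12\,a_{n-q}+2L\,\ell^q\,(2\vartheta/c)^{1/p}\qquad(n>q).
\]
Since $a_n\le\ell^q$ for $n\le q$, the sequence $(a_n)$ is bounded.
\end{proof}

\subsection{Conclusion of the proof}

Let $\varrho>1$ and choose $p$ with $\varrho^p>\Lambda^2$. By \eqref{eq:rate}, Markov's inequality and Proposition \ref{prop:moment},
\[
\Prob\{\ncal(\tau_\bt)\ge\varrho\}\le\Prob\{\ncal(\tau_\bt,R;n)\ge\varrho^n\}\le C_p\,(\Lambda^2/\varrho^p)^n\longrightarrow0\qquad(n\to\infty).
\]
As $\varrho>1$ was arbitrary, $\ncal(\tau_\bt)=1$ almost surely. Each $\Ci^k$ norm of $\tau_\bt-\tau$ is $O(\ve)$ uniformly in $\bt$, and both $\tau$ and $\ve$ were arbitrary. So $\{\tau:\ncal(\tau)=1\}$ is dense in $\Ci^r(\Sone)$.

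For each $\varrho>1$, the set $\{\tau:\ncal(\tau)<\varrho\}$ is therefore dense, and it is open by upper semicontinuity. The intersection of these sets over $\varrho=1+1/m$, $m\ge1$, is the residual set on which $\ncal(\tau)=1$. \qed

\appendix

\section{Elementary properties of $\ncal(\tau)$}\label{app}

For completeness we verify the facts stated with \eqref{eq:rate}, which are also used in \cite{NTW}.

The set on the right of \eqref{eq:prefix} is empty unless its second argument lies in $[-\vartheta,\vartheta]$, that is, unless $\beta\in W_q(x,\eta)$. Hence $N(n)\le N(q)N(n-q)$, and Fekete's lemma gives \eqref{eq:rate}.

Let $\|\tau'\|_\infty<R<R'$. The slopes in $Df^m\mathscr K_{R'}$ are at most $(\|\tau'\|_\infty+\lambda^{-m}R')/(\lambda-1)$ in absolute value, so for some $m$ we have $Df^m\mathscr K_{R'}\subset\mathscr K_R$ at every point. Then
\[
\ncal(\tau,R;n+m)\le\ncal(\tau,R';n+m)\le\ell^m\,\ncal(\tau,R;n),
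\]
so $R$ and $R'$ give the same growth rate.

Finally, fix $R$ and $n$. For each $A\subset\A^n$, the condition $A\subset W_n(x,\eta)$ is closed in $(\tau,x,\eta)\in\Ci^1(\Sone)\times Q$. Since $Q$ is compact, the functions $\tau$ for which it holds somewhere in $Q$ form a closed set. There are finitely many $A$, so $\ncal(\tau,R;n)$ is upper semicontinuous on the open set $\{\|\tau'\|_\infty<R\}$. The same is true of the infimum in \eqref{eq:rate}, and these open sets cover $\Ci^1(\Sone)$ as $R$ varies.

\end{document}
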